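\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Cover}{\text{\tt Cover}}
\newcommand{\Sym}{\text{\tt Sym}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}

\begin{document}
\title{Marginal Rewards can Drive Every Equilibrium of\\
Selfish Explorers to Match the Symmetric Optimum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group of $k$ selfish players disperses over sites of different values, without
coordination. Collet and Korman showed that if a site rewards a visitor only when it
is alone, then the symmetric equilibrium has the best coverage of any symmetric
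strategy. Korman and Rodeh then showed that every Nash equilibrium is at least this
good, also over several rounds. Both results assume that visits are free, that they
never fail, and that one visitor exhausts a site.

We remove all three assumptions from the one-shot game. Let the yield of each site be
an arbitrary concave function of its number of visitors, and pay each visitor its
marginal contribution. We prove that every Nash equilibrium, symmetric or not, is at
least as good as every symmetric strategy. No anonymous mechanism has a better worst
equilibrium on any instance. In particular, the original exclusive policy stays
optimal when travel is costly, when visits may fail, and when the number of
participants is random with an arbitrary law.

We then let players choose sets of sites, and determine exactly how far the guarantee
extends. It holds for all concave yields if and only if the family of allowed sets is
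a product of cross-free families. For general families and non-decreasing yields, the
worst loss is a factor of exactly $1+(1-1/k)k^{-1/(k-1)}$. Finally, we extend the
multi-round theorem of Korman and Rodeh to travel costs and collision damage.
\end{abstract}

\section{Introduction}\label{sec:intro}

Foraging animals, and researchers choosing topics, are drawn to the best sites and
pushed apart by the cost of meeting there. The price of a collision therefore affects
how much the group collects. Collet and Korman \cite{CK} identified the ideal price in
a basic model. It is set by the \emph{exclusive policy}, under which a lone visitor
takes the whole value of a site and colliding visitors take nothing. Korman and Rodeh
\cite{KR} proved that this policy remains ideal when asymmetric equilibria are taken
into account.

In that model a second visitor is useless to the group. This is often not so. An
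animal can eat only so much, a searcher may overlook the target, and a participant may
fail to show up. Moreover, reaching a site takes energy. Bounded consumption and
travel costs were both left for future work in \cite[Section 5.1]{CK}. This paper
treats all these effects together, and asks which features of the game the optimality
theorem really needs.

\subsection{The Dispersal Game with Concave Yields}\label{sec:model}

There are $k\geq 2$ players and a set $[M]$ of \emph{sites}. A site $x$ with $\ell$
visitors gives the group a \emph{yield} $w_x(\ell)\in\RR$, where $w_x(0)=0$. Our only
standing assumption is \emph{concavity}: the increments
\[
\Delta w_x(\ell)=w_x(\ell+1)-w_x(\ell),\qquad 0\leq \ell\leq k-1,
\]
are non-increasing in $\ell$. They may be negative. The model of \cite{CK} is the case
$w_x(\ell)=f(x)\min\{\ell,1\}$. A consumption limit of $b$ per individual gives
$w_x(\ell)=\min\{f(x),b\ell\}$. A travel cost $c(x)$ subtracts $c(x)\ell$ from the
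yield.

Each player chooses an \emph{action} from a common non-empty family $\cA$ of subsets
of $[M]$, and visits all sites in it. In the \emph{dispersal game} proper, $\cA$
consists of the singletons. A \emph{strategy} is a distribution over $\cA$, and in a
\emph{profile} $P=(\sigma_1,\ldots,\sigma_k)$ the players draw their actions
independently. Let $p_i(x)$ be the probability that player $i$ visits $x$. Let $N_x$
be the number of visitors of $x$, and $N_x^{-i}$ their number excluding $i$. The
\emph{coverage} of $P$ is
\[
\Cover(P)=\sum_x \E\, w_x(N_x).
\]

The \emph{marginal policy} pays $\Delta w_x(\ell)$ to a player that visits $x$
together with $\ell$ others. In the model of \cite{CK} this is the exclusive policy.
The \emph{value} of site $x$ to player $i$ is
\[
\nu_i(x)=\E\,\Delta w_x(N_x^{-i}).
\]
For a function $g$ on sites we write $g(S)=\sum_{x\in S}g(x)$. Thus $P$ is a Nash
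equilibrium if and only if, for each $i$, every action in the support of $\sigma_i$
maximizes $\nu_i(S)$ over $S\in\cA$. A unilateral deviation changes the deviator's
payoff and the coverage by the same amount. Hence the equilibria are also exactly the
profiles whose coverage no single player can raise.

\subsection{Evaluating Policies}

As in \cite{CK}, the benchmark is the best that identical, uncoordinated players can
achieve:
\[
\Sym=\max_{\sigma}\Cover(\sigma,\ldots,\sigma).
\]
Call a mechanism \emph{anonymous} if the game it induces is invariant under permuting
the players. Such a mechanism may depend on $k$ and on all the yields. The following
is noted in \cite{KR}.

\begin{obs}\label{obs}
On every instance, every anonymous mechanism has a symmetric equilibrium, and hence an
equilibrium of coverage at most $\Sym$.
\end{obs}
\begin{proof}
A finite symmetric game has a symmetric equilibrium \cite{Nash}.
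\end{proof}

So the strongest guarantee that an anonymous mechanism can offer is that \emph{all} its
equilibria have coverage at least $\Sym$. Since yields may be negative, we state this
as an inequality rather than as a price of anarchy equal to $1$.

\subsection{Tree Products}

The \emph{pattern} of an action $S$ on a pair of sites $(x,y)$ is
$(\mathbf 1_{x\in S},\mathbf 1_{y\in S})$. Two sites \emph{cross} if all four patterns
occur in $\cA$. A family is \emph{cross-free} if no two sites cross. This is the
classical condition for a system of splits to be displayed by a tree \cite{Buneman}.
We call $\cA$ a \emph{tree product} if the sites can be partitioned into blocks
$E_1,\ldots,E_r$ so that
\[
\cA=\{S_1\cup\cdots\cup S_r : S_b\in\cA_b \text{ for all } b\},
\]
where each $\cA_b$ is a cross-free family of subsets of $E_b$.

The singletons form a cross-free family, with or without the option of staying home.
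So do the paths from the root of a tree, as when a researcher picks a field, then a
subfield, then a problem, each with its own yield. Products allow one such choice in
each of several disjoint regions.

\subsection{Our Results}

Our main result holds for all concave yields and all equilibria.

\begin{thm}\label{thm-main}
Let $\cA$ be a tree product, for example the family of singletons. For every $k\geq2$
and all concave yields, every Nash equilibrium $P$ of the marginal policy satisfies
\[
\Cover(P)\geq \Sym .
\]
Consequently, on each such instance, no anonymous mechanism has a better worst
equilibrium.
\end{thm}

For singletons and $w_x(\ell)=f(x)\min\{\ell,1\}$, this inequality is
\cite[Theorem 4]{CK} when $P$ is symmetric, and is the one-round case of
\cite[Theorem 10]{KR} for general $P$.

Theorem \ref{thm-main} also says something new about the exclusive policy itself.
Suppose that each site $x$ has a value $f(x)\geq0$ and a random set $R_x\subseteq[k]$
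of players whose visit would succeed. The sets are independent of the players'
choices, and the law of each $R_x$ is invariant under permuting the players. The group
collects $f(x)$ if some visit to $x$ succeeds, and the exclusive policy pays $f(x)$ to
a player whose visit is the only successful one. Each visit costs $c(x)$, both to the
visitor and to the group.

\begin{corollary}\label{cor-exc}
In this model, if $\cA$ is a tree product, then every Nash equilibrium of the
exclusive policy has coverage, net of costs, at least that of every symmetric strategy.
\end{corollary}

This covers site-dependent detection probabilities and independent crashes. It also
covers a random number of participants with any law on $\{0,\ldots,k\}$: let all the
$R_x$ equal one uniformly random set whose size has that law. The designer needs to
know none of these distributions.

Next, consider the game of \cite{KR}, in which players visit one site per round for
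$T$ rounds. We pay a visitor $\Delta w_x(\ell)$, where $\ell$ counts the other players
who reach $x$ no later than it does. Section \ref{sec:rounds} gives the details.

\begin{thm}\label{thm-rounds}
Suppose that the yields are concave and that $w_x(2)\leq w_x(1)$ for all $x$. For
every $T$, every Nash equilibrium of the $T$-round game has coverage at least that of
every symmetric $T$-round strategy.
\end{thm}

This contains all of \cite[Theorem 10]{KR}, and adds non-negative travel costs and
convex collision damage. The hypothesis $w_x(2)\leq w_x(1)$ cannot be dropped
(Appendix \ref{app}).

Returning to the one-shot game, we show that tree products are critical: Theorem
\ref{thm-main} holds for no other family.

\begin{thm}\label{thm-critical}
If $\cA$ is not a tree product, then there are concave yields for which the two-player
game under the marginal policy has a pure Nash equilibrium $P$ with $\Cover(P)<\Sym$.
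The yields can be taken of the form $f(x)\min\{\ell,1\}-c(x)\ell$, with $f(x)\geq0$
and $c(x)\in\RR$.
\end{thm}

Finally, we determine how much can be lost outside this class. Let
\[
\rho_k=1+\max_{0\leq s\leq 1}(s-s^k)=1+\Big(1-\frac1k\Big)k^{-1/(k-1)} .
\]
Thus $\rho_2=5/4$, and $\rho_k\to2$ as $k\to\infty$.

\begin{thm}\label{thm-ratio}
For every family $\cA$ and all non-decreasing concave yields, every Nash equilibrium
$P$ of the marginal policy satisfies $\Sym\leq\rho_k\Cover(P)$. For each $k$, the
constant $\rho_k$ is best possible, already for the yields of \cite{CK}.
\end{thm}

\subsection{Related Work}

The closest work is that of Korman and Rodeh \cite{KR}. The idea of comparing all
equilibria with the symmetric optimum is theirs, as is the use of Observation
\ref{obs} to deduce optimality on each instance. Their theorem concerns the yields
$f(x)\min\{\ell,1\}$. The optimal symmetric multi-round strategy for those yields is
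due to Fraigniaud, Korman and Rodeh \cite{FKR}.

Marginal rewards are a standard tool in utility design \cite{MW}. Under them the
coverage is Rosenthal's potential \cite{Rosenthal}, and every symmetric congestion
game with non-increasing payoffs arises in this way. The potential is concave on
symmetric profiles, so \emph{symmetric} equilibria attain $\Sym$ for every family
$\cA$. See Michou, Kontalexi and Fotakis \cite[Proposition 3.2]{MKF} for a recent
statement in terms of costs. We claim no novelty for this fact. As they point out,
concavity fails on the space of all profiles. The content of Theorem \ref{thm-main}
lies in the asymmetric mixed equilibria.

Tree-like action families are known to be well behaved for \emph{pure} equilibria.
Holzman and Law-Yone \cite{HL} used them to characterize when strong equilibria exist.
Fotakis \cite{Fotakis} showed that pure equilibria optimize the potential in
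extension-parallel networks, whose path families are cross-free, and Fujishige et al.\
\cite{FGHPZ} explained this through discrete convexity. Nakajima \cite{Nakajima}
recently studied the exclusive policy and the optimality of its pure equilibria. Mixed
equilibria need not optimize the potential. Theorem \ref{thm-main} says that on tree
products the symmetric ones are the worst of them.

Worst-case ratios against the fully coordinated optimum are studied in
\cite{Vetta,Gairing,KO}. In particular, Vetta's theorem \cite{Vetta} gives Theorem
\ref{thm-ratio} with $2$ in place of $\rho_k$. Our proof of the sharp constant follows
the smoothness method \cite{Roughgarden}. Our main tool, Claim \ref{clm-tangent},
extends Hoeffding's comparison between the binomial law and other sums of independent
Bernoulli variables \cite{Hoeffding}, and is proved by the usual pairwise averaging.

\section{The Marginal Reward Policy}

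This section proves Theorem \ref{thm-main} and Corollary \ref{cor-exc}. Section
\ref{sec:tangent} bounds the gain from switching to a symmetric strategy, one site at
a time. Section \ref{sec:main} shows that at equilibrium these bounds sum to at most
zero.

\subsection{A Tangent Inequality}\label{sec:tangent}

For a concave function $w$ on $\{0,\ldots,k\}$, define a polynomial on $\RR^k$ by
\[
F(p_1,\ldots,p_k)=\sum_{J\subseteq[k]}w(|J|)\prod_{j\in J}p_j\prod_{j\notin J}(1-p_j).
\]
It is symmetric, and affine in each variable. On $[0,1]^k$ it is the expected yield of
a site that player $j$ visits with probability $p_j$, and $\partial_iF$ is the value of
that site to player $i$. Although $F$ is not concave, its diagonal obeys a tangent
bound in which the slope of \emph{any one} player may be used.

\begin{claim}\label{clm-tangent}
For all $p\in[0,1]^k$, $q\in[0,1]$ and $i\in[k]$,
\[
F(q,\ldots,q)\leq F(p)+\partial_iF(p)\Big(kq-\sum_{j=1}^k p_j\Big).
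\]
\end{claim}
\begin{proof}
By symmetry take $i=1$. As $F$ is affine in its first variable, the right-hand side
equals $F(a)$, where
\[
a=\Big(kq-\sum_{j\geq2}p_j,\;p_2,\ldots,p_k\Big).
\]
The coordinates of $a$ sum to $kq$, and all except possibly the first lie in $[0,1]$.
We move $a$ to $(q,\ldots,q)$ in steps that keep these two properties and do not
increase $F$.

Suppose $a\neq(q,\ldots,q)$. The numbers $a_j-q$ sum to zero, so there is $j\geq2$
with $a_j\neq q$ and $(a_1-q)(q-a_j)\geq0$. With the other $k-2$ coordinates fixed,
\[
F=\alpha+\beta(a_1+a_j)+\gamma\, a_1a_j,
\qquad \gamma=\E\big[\Delta w(N+1)-\Delta w(N)\big],
\]
for constants $\alpha,\beta$. Here $N$ is a sum of independent Bernoulli variables
whose parameters are those $k-2$ coordinates, all of which lie in $[0,1]$. By
concavity, $\gamma\leq0$.

Replace $(a_1,a_j)$ by $(a_1+a_j-q,\;q)$. The sum of the two coordinates is unchanged,
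and their product grows by $(a_1-q)(q-a_j)\geq0$. So $F$ does not increase. Each step
sets one more of $a_2,\ldots,a_k$ to $q$. When all of them equal $q$, so does $a_1$.
\end{proof}

Now fix a profile $P$, and a strategy $\sigma$ that visits each site $x$ with
probability $q(x)$. Put
\[
L(x)=\min_i\nu_i(x),\qquad U(x)=\max_i\nu_i(x),\qquad d(x)=kq(x)-\sum_ip_i(x).
\]
Claim \ref{clm-tangent} holds at $x$ with slope $L(x)$ and with slope $U(x)$, hence
with every slope between them. Summing over the sites gives
\begin{equation}\label{eq-price}
\Cover(\sigma,\ldots,\sigma)-\Cover(P)\leq\sum_x\lambda(x)d(x)
\qquad\text{whenever } L(x)\leq\lambda(x)\leq U(x)\text{ for all }x .
\end{equation}

\subsection{Every Equilibrium Attains the Benchmark}\label{sec:main}

Let $P$ be an equilibrium and let $\sigma$ be any strategy. We look for slopes
$\lambda$ that make the right-hand side of \eqref{eq-price} non-positive. Assume first
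that $\cA$ is cross-free.

A \emph{plan} assigns a weight $\pi(i,S,S')\geq0$ to each player $i$ and each pair of
actions $S,S'$, so that
\[
\sum_{S'}\pi(i,S,S')=\sigma_i(S),\qquad \sum_{i,S}\pi(i,S,S')=k\,\sigma(S').
\]
It describes how to reroute the players' probability mass from $P$ to $k$ copies of
$\sigma$. A plan \emph{enters} $x$ if some triple of positive weight has
$x\in S'\setminus S$. It \emph{leaves} $x$ if some triple of positive weight has
$x\in S\setminus S'$.

\begin{claim}\label{clm-plan}
If $\cA$ is cross-free, there is a plan that does not both enter and leave any site.
\end{claim}
\begin{proof}
The plans form a compact set, which contains $\pi(i,S,S')=\sigma_i(S)\sigma(S')$.
Choose a plan minimizing the cost $\sum\pi(i,S,S')\,|S\sd S'|$. Suppose that two
triples $(i,S,S')$ and $(j,R,R')$ of positive weight satisfy $x\in S'\setminus S$ and
$x\in R\setminus R'$. Take a small weight $\epsilon>0$ from each, and give it to
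$(i,S,R')$ and $(j,R,S')$. The result is again a plan, and the contribution of $x$ to
the cost drops by $2\epsilon$.

Consider another site $y$. The number of pairs that disagree on $y$ has the same
parity among $(S,S'),(R,R')$ as among $(S,R'),(R,S')$. So it can only increase by
going from $0$ to $2$. In that case $y$ lies in both of $S,S'$ and in neither of
$R,R'$, or the other way around. Then $S,S',R,R'$ show all four patterns on $(x,y)$,
which is impossible. The cost has therefore decreased, a contradiction.
\end{proof}

Take such a plan. Set $\lambda(x)=L(x)$ if the plan enters $x$, and $\lambda(x)=U(x)$
otherwise. For a triple $(i,S,S')$ of positive weight, we have $\lambda\leq\nu_i$ on
$S'\setminus S$ and $\lambda\geq\nu_i$ on $S\setminus S'$. Moreover, $S$ is in the
support of $\sigma_i$, so it is a best response. Hence
\[
\lambda(S')-\lambda(S)\leq\nu_i(S')-\nu_i(S)\leq0 .
\]
By the two constraints defining a plan,
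\begin{equation}\label{eq-sum}
\sum_x\lambda(x)d(x)=\sum_{i,S,S'}\pi(i,S,S')\big(\lambda(S')-\lambda(S)\big)\leq0 .
\end{equation}

Now let $\cA$ be a tree product. An action $S$ maximizes $\nu_i$ over $\cA$ only if
$S\cap E_b$ maximizes $\nu_i$ over $\cA_b$, for each block $E_b$. So the argument above
applies to the strategies that $P$ and $\sigma$ induce on each block, and gives
\eqref{eq-sum} with the sum restricted to $E_b$. Adding over the blocks and using
\eqref{eq-price}, we get $\Cover(\sigma,\ldots,\sigma)\leq\Cover(P)$. Together with
Observation \ref{obs}, this proves Theorem \ref{thm-main}. \qed

\subsection{Unreliable Visits}

We turn to Corollary \ref{cor-exc}. Since the law of $R_x$ is invariant under
permutations, the expected net yield of $x$ depends only on the number $\ell$ of its
visitors. It equals
\[
w_x(\ell)=f(x)\Pr\big[R_x\cap[\ell]\neq\emptyset\big]-c(x)\ell .
\]
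For $0\leq\ell\leq k-1$, exchanging the names of players $\ell+1$ and $k$ gives
\[
\Delta w_x(\ell)=f(x)\Pr\big[k\in R_x,\ R_x\cap[\ell]=\emptyset\big]-c(x).
\]
This is non-increasing in $\ell$, so $w_x$ is concave. It is also the expected net
payoff, under the exclusive policy, of a player that visits $x$ with $\ell$ others.
The game is thus the marginal policy for $w$, and Theorem \ref{thm-main} applies. \qed

\section{The Guarantee Holds over Several Rounds}\label{sec:rounds}

Here we prove Theorem \ref{thm-rounds}. In each of $T$ rounds, a player either rests
or visits a site that it has not visited before. It receives no feedback. A visit to
$x$ in round $t$ pays $\Delta w_x(\ell)$, where $\ell$ is the number of other players
that visit $x$ in rounds $1,\ldots,t$. The quantities $N_x$, $p_i(x)$, $\nu_i(x)$ and
$\Cover$ refer to all $T$ rounds together, so \eqref{eq-price} still holds. For
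$w_x(\ell)=f(x)\min\{\ell,1\}$ this is the exclusive game of \cite{KR}, where a
repeated visit plays the role of a rest.

Let $p_i(x,t)$ be the probability that $i$ visits $x$ in round $t$, and let
$\nu_i(x,t)$ be the expected payoff of such a visit. By concavity, $\nu_i(x,t)$ is
non-increasing in $t$, and $\nu_i(x,T)=\nu_i(x)$. Player $i$ earns
$\sum_{x,t}p_i(x,t)\nu_i(x,t)$. As in \cite{KR}, we use the substochastic
Birkhoff--von Neumann theorem: a non-negative matrix whose row and column sums are at
most $1$ is a convex combination of partial permutation matrices. Every such matrix is
therefore the matrix $p_i(\cdot,\cdot)$ of some strategy.

Fix an equilibrium $P$, and define
\[
\theta_i=\max\big(\{0\}\cup\{\nu_i(y):p_i(y)<1\}\big),\qquad \theta=\min_i\theta_i .
\]

\begin{claim}\label{clm-threshold}
If $p_i(x,t)>0$, then $\nu_i(x,t)\geq\theta_i$. If $\theta_i>0$, then
$\sum_xp_i(x)=T$.
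\end{claim}
\begin{proof}
If $p_i(x,t)>0$ and $\nu_i(x,t)<0$, the player gains by lowering $p_i(x,t)$. This
settles the case $\theta_i=0$. Otherwise, choose $y$ with $p_i(y)<1$ and
$\nu_i(y)=\theta_i$, so that $\nu_i(y,t)\geq\theta_i$ for all $t$. If $p_i(x,t)>0$ and
$\nu_i(x,t)<\theta_i$, the player gains by moving a small mass from $(x,t)$ to
$(y,t)$. If it rests in round $t$ with positive probability, it gains by adding a
small mass at $(y,t)$. In both cases the row and column sums remain at most $1$.
\end{proof}

We next check that $L(x)\leq\theta$ for every site $x$. Let $i$ satisfy
$\theta_i=\theta$. If $p_i(x)<1$, then $\nu_i(x)\leq\theta$ by definition. If
$p_i(x)=1$, then any other player $j$ has $\nu_j(x)\leq\Delta w_x(1)\leq0\leq\theta$.

Also, $U(x)\geq\theta$ for every site $x$ that is visited with positive probability.
Indeed, let $t$ be the last round in which some player $i$ has $p_i(x,t)>0$. Nobody
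visits $x$ later, so $\nu_i(x)=\nu_i(x,t)\geq\theta_i\geq\theta$.

Set $\lambda(x)=\min\{\theta,U(x)\}$. Then $L\leq\lambda\leq U$, and $\lambda(x)=\theta$
at every site visited with positive probability. Therefore
$\sum_i\sum_x\lambda(x)p_i(x)=kT\theta$. This is trivial if $\theta=0$, and follows
from Claim \ref{clm-threshold} otherwise. On the other hand, any strategy has
$\sum_xq(x)\leq T$, so $k\sum_x\lambda(x)q(x)\leq kT\theta$. Hence
$\sum_x\lambda(x)d(x)\leq0$, and \eqref{eq-price} gives Theorem \ref{thm-rounds}. \qed

\section{The Criticality of Tree Products}

This section returns to the one-shot game and proves Theorems \ref{thm-critical} and
\ref{thm-ratio}.

\subsection{No Other Family has the Guarantee}

Assume that $\cA$ admits no counterexample of the kind described in Theorem
\ref{thm-critical}. We show that $\cA$ is a tree product.

For crossing sites $x,y$ and a function $g:[M]\to\RR$, let $h_{ab}$ be the maximum of
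$g(S)$ over the actions with pattern $(a,b)$ on $(x,y)$.

\begin{claim}\label{clm-square}
For all crossing $x,y$ and all $g$, we have $h_{11}+h_{00}=h_{10}+h_{01}$.
\end{claim}
\begin{proof}
Suppose that $\delta=h_{11}+h_{00}-h_{10}-h_{01}\neq0$. Multiply $g$ by a positive
constant so that $|\delta|=3/2$. Adding $\alpha$ to $g(x)$ and $\beta$ to $g(y)$ does
not change $\delta$. Choosing $\alpha+\beta=h_{00}-h_{11}$ and
$\alpha-\beta=h_{01}-h_{10}$, we may assume that $h_{11}=h_{00}$ and $h_{10}=h_{01}$.
So two opposite patterns, which we call \emph{low}, have a common maximum $h$. The two
other patterns, called \emph{high}, have maximum $h+3/4$.

For $z\in\{x,y\}$, let $f(z)=2$ and $c(z)=1-g(z)$. For all other sites, let $f(z)=0$
and $c(z)=-g(z)$. When two players choose $S$ and $S'$, the coverage is
\[
g(S)+g(S')+\big|(S\sd S')\cap\{x,y\}\big| .
\]
Let the two players choose maximizers of $g$ in the two low patterns, one in each. The
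coverage is $2h+2$. A player that deviates to a low pattern obtains coverage at most
$2h+2$. One that deviates to a high pattern obtains at most $2h+3/4+1$. So this is an
equilibrium.

However, the symmetric strategy that mixes equally between maximizers in the two high
patterns has coverage $2(h+3/4)+1=2h+5/2$. This contradicts our assumption.
\end{proof}

Call a site \emph{constant} if it lies in all actions or in none. Each constant site
can be given a block of its own, so we disregard these sites from now on.

\begin{claim}\label{clm-equiv}
Not crossing is an equivalence relation on the non-constant sites.
\end{claim}
\begin{proof}
Only transitivity needs proof. Suppose that $x$ and $y$ cross, and that $z$ crosses
neither. Some pattern on $(z,x)$ is missing, so there are $e,a\in\{0,1\}$ such that
$\mathbf 1_{z\in S}=e$ forces $\mathbf 1_{x\in S}=a$. Likewise, there are $e',b$ such
that $\mathbf 1_{z\in S}=e'$ forces $\mathbf 1_{y\in S}=b$. If $e\neq e'$, then the
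pattern $(1-a,1-b)$ never occurs on $(x,y)$, which is false. So $e=e'$.

Thus all actions with $\mathbf 1_{z\in S}=e$ have pattern $(a,b)$ on $(x,y)$, and such
actions exist because $z$ is not constant. Let $g(z)=2e-1$, and let $g$ vanish
elsewhere. Then $h_{ab}$ exceeds each of the three other maxima by exactly $1$,
contrary to Claim \ref{clm-square}.
\end{proof}

Take the equivalence classes as blocks. The restriction of $\cA$ to each block is
cross-free, and sites in different blocks cross. It remains to show that the choices
in different blocks can be combined freely.

\begin{claim}\label{clm-hybrid}
For every block $E$ and all $A,B\in\cA$, the set $H(A,B)=(A\cap E)\cup(B\setminus E)$
belongs to $\cA$.
\end{claim}
\begin{proof}
We use induction on the size of $D=A\sd B$. If $D\subseteq E$, then $H(A,B)=A$. If
$D\cap E=\emptyset$, then $H(A,B)=B$. Otherwise choose $x\in D\cap E$ and
$y\in D\setminus E$. These two sites cross.

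Let $g$ equal $1$ on $A\cap B$, $0$ on $D$, and $-1$ elsewhere. The actions maximizing
$g$ are exactly those that agree with $A$ and $B$ outside $D$. The actions $A$ and $B$
are among them, and have opposite patterns on $(x,y)$. By Claim \ref{clm-square}, the
maximum is also attained in each of the two remaining patterns. So some $C\in\cA$
agrees with $A$ and $B$ outside $D$, with $A$ at $x$, and with $B$ at $y$.

Since $A\sd C\subseteq D\setminus\{x\}$, induction gives $C'=H(A,C)\in\cA$. Since
$C'\sd B\subseteq D\setminus\{y\}$, induction gives $H(C',B)\in\cA$. Finally,
$H(C',B)=H(A,B)$.
\end{proof}

Applying Claim \ref{clm-hybrid} to one block after another shows that $\cA$ is the
product of its restrictions to the blocks. This proves Theorem \ref{thm-critical}. \qed

\medskip
If all actions have the same size, adding one constant to every $c(x)$ affects neither
the equilibria nor the comparison with $\Sym$. For such families the counterexample
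can therefore be given positive costs or, alternatively, increasing yields.

\subsection{The Exact Loss for General Families}

We now prove Theorem \ref{thm-ratio}. For a non-decreasing concave yield $w$, for
$q\in[0,1]$ and for $0\leq n\leq k$, put
\[
G_{w,q}(n)=q(k-n)\Delta w(n)-(1-q)\,n\,\Delta w(n-1),
\]
where a term with coefficient zero is omitted. Let $P$ be an equilibrium and $\sigma$
any strategy. Sum, over the players, the gain from deviating alone to $\sigma$. A site
$x$ with $n$ visitors contributes $G_{w_x,q(x)}(n)$ to this sum, so
\[
\sum_x\E\,G_{w_x,q(x)}(N_x)\leq0 .
\]
The upper bound thus follows once we show that, for $Z$ binomial with parameters $k$
and $q$,
\begin{equation}\label{eq-smooth}
\E\,w(Z)\leq\rho_k\,w(n)+G_{w,q}(n)\qquad\text{for all } 0\leq n\leq k .
\end{equation}
Both sides are linear in $w$, and $w$ is a non-negative combination of the functions
$\min\{\ell,m\}$, $1\leq m\leq k$. So assume that $w(\ell)=\min\{\ell,m\}$.
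\begin{itemize}
\item If $n<m$, the right-hand side is $(\rho_k-1)n+kq\geq\E Z\geq\E\,w(Z)$.
\item If $n>m$, it is $\rho_km\geq\E\,w(Z)$.
\item If $n=m$, put $s=1-q$. The right-hand side is
$m(\rho_k-s)\geq m(1-s^k)=m\Pr[Z\geq1]\geq\E\,w(Z)$.
\end{itemize}

For tightness, take sites $a_1,\ldots,a_k,b_1,\ldots,b_n$, each with yield
$\min\{\ell,1\}$. Let $\cA$ consist of all singletons and the set
$\{a_1,\ldots,a_k\}$. If each player $i$ chooses $\{a_i\}$, then each earns $1$ and no
deviation earns more. This equilibrium has coverage $k$. Now consider the symmetric
strategy that chooses a uniformly random $\{b_j\}$ with probability $s$, and
$\{a_1,\ldots,a_k\}$ otherwise. Its coverage is
\[
k(1-s^k)+n\big(1-(1-s/n)^k\big),
\]
which tends to $k(1+s-s^k)$ as $n\to\infty$. Maximizing over $s$ gives $k\rho_k$. \qed

\section{Discussion}

\subsection{Conclusions and Future Directions}

In the one-shot game, the optimality found in \cite{CK,KR} does not depend on a single
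visitor exhausting a site. Diminishing returns suffice, provided that the actions form
a tree product. For the marginal policy, this condition on the actions is also
necessary.

Independence of the players' choices matters too. Take three players and three sites
of value $1$ under the exclusive policy. With probability $1/2$ send all players to
one uniformly random site, and otherwise assign them by a uniformly random bijection.
Obeying and deviating both earn $1/2$, so this is a correlated equilibrium. Its
coverage is $2$, whereas $\Sym=19/9$.

Three questions remain. First, Theorem \ref{thm-critical} allows linear terms in the
yields, and we do not know exactly which families have the guarantee for the yields
$f(x)\min\{\ell,1\}$ alone. Second, we do not know whether some other policy achieves
the guarantee over several rounds for all concave yields. Third, Appendix \ref{app}
shows that the exclusive policy loses the guarantee when coverage is replaced by
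expected discovery time, and the size of this loss is open.

\subsection{Informal Discussion on Animal Dispersal}

It was suggested in \cite{CK} that aggression within a species may improve its
coverage of a habitat. Our results indicate how much aggression is useful. Where a
patch can feed several animals, the marginal policy lets them feed undisturbed, and
penalizes them only once the patch is saturated. Where animals often miss the food, it
penalizes only those that find it together. Neither prescription requires the animals
to behave alike: if individuals settle into different habits at equilibrium, the group
does at least as well as it could with any common habit.

\appendix
\section{Two Limits of Theorem \ref{thm-rounds}}\label{app}

\paragraph{The hypothesis on the yields.}
Let $k=T=2$. Take sites $x,y,z$ with $(w(1),w(2))$ equal to $(1,1)$, $(1,0)$ and
$(3,4)$, respectively. Player 1 visits $z$ and then rests. Player 2 visits $x$, and
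then $y$ or $z$ with equal probability.

For player 2, every site is worth $1$ in both rounds. For player 1, the sites $x,y,z$
are worth $0,1,3$ in the first round and $0,0,2$ in the second, so it cannot earn more
than $3$. The profile is thus an equilibrium, and its coverage is $1+1/2+7/2=5$. The
symmetric strategy that visits $z$, and then $x$ or $y$ with equal probability, has
coverage $4+3/4+1/2>5$.

\paragraph{Discovery time.}
Suppose that a treasure lies at $x$ with probability proportional to $f(x)$. The
symmetric equilibrium of the exclusive policy minimizes the expected discovery time
among symmetric strategies \cite{FKR,KR}. One may ask whether every equilibrium is at
least as fast. (We recall this question from the closing discussion of \cite{KR}.) The
answer is negative for every $k\geq8$.

Let $\eta=2^{1-k}$, $f=(1,1,2\eta,\eta)$ and $T=4$. Let $\mu(t)$ be the expected total
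value of the sites still unvisited after round $t$. If $\mu(4)=0$, the expected
discovery time is $1+\sum_{t=1}^3\mu(t)/\sum_xf(x)$.

Player 1 visits site 4 and then site 3. Each other player visits sites 1 and 2 in a
uniformly random order. In round 3, player 2 visits site 3 and player 3 visits site 4.
All other moves are rests. For player 1, the four sites are worth
$(\eta,\eta,2\eta,\eta)$ in round 1, $(0,0,2\eta,\eta)$ in round 2, and nothing
afterwards. For the other players they are worth $(2\eta,2\eta,2\eta,0)$ in round 1,
and nothing afterwards. So the profile is an equilibrium. It has $\mu(1)=4\eta$ and
$\mu(2)=0$.

Now let $s=1/(3k)$. By the Birkhoff--von Neumann theorem, some strategy visits all
sites within four rounds, and leaves them unvisited after rounds $1,2,3$ with
probabilities
\[
\Big(\tfrac{1+s}2,\tfrac{1+s}2,1-s,1\Big),\qquad
\Big(\tfrac13,\tfrac13,\tfrac23,\tfrac23\Big),\qquad
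\Big(\tfrac16,\tfrac16,\tfrac13,\tfrac13\Big).
\]
When all players use it,
\[
\frac{\mu(1)+\mu(2)+\mu(3)}{\eta}
=(1+s)^k+2(1-s)^k+1+4\Big(\frac23\Big)^k+\frac4{3^k}.
\]
The first three terms sum to at most $e^{1/3}+2e^{-1/3}+1<3.83$. For $k\geq8$, the
last two sum to less than $0.16$. The total is below $4$, so this symmetric strategy
is strictly faster than the equilibrium.

\end{document}
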